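\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Sum-free sets meeting every large subspace of a dyadic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct sum-free subsets of $\F_2^n$ which meet every subspace of dimension $n^{2/3+o(1)}$. In other words, the vector space Ramsey number $R_{\F_2}(2,t)$ is at least $t^{3/2-o(1)}$, and so does not grow linearly.
\end{abstract}

\maketitle

\setcounter{section}{1}

Ramsey's theorem has an analogue for vector spaces over finite fields, due to Graham, Leeb and Rothschild \cite{GLR}, about which rather little is known quantitatively. This note concerns the first off-diagonal case, which is the counterpart of the graph Ramsey number $r(3,t)$.

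To be precise, a set $S \subset \F_2^n$ is \textbf{sum-free} if there are no $x,y \in S$ with $x+y \in S$, and it is \textbf{$t$-blocking} if it meets every $t$-dimensional subspace. (Subspaces are always linear.) We write $R(t)$ for the least $n$ such that $\F_2^n$ has no sum-free $t$-blocking subset. Both properties survive intersection with a subspace, so $R(t)>n$ exactly when $\F_2^n$ does have such a subset.

If $S$ is coloured blue and the other non-zero vectors red, then $S$ is sum-free when there is no blue $2$-dimensional subspace, and $t$-blocking when there is no red $t$-dimensional subspace. Thus $R(t)$ is the Ramsey number usually denoted $R_{\F_2}(2,t)$.

Nelson and Nomoto \cite{NN} were led to this quantity by their work on claw-free binary matroids. They gave an exponential upper bound and asked how far it could be improved. Frederickson and Yepremyan \cite{FY} went on to study $R_{\F_q}(s,t)$ more generally, and Hunter and Pohoata \cite{HP} used the methods of Kelley and Meka \cite{KM} to show that $R(t)=O(t^7)$. In the other direction all the bounds we know of, including those coming from the local lemma, are linear in $t$, and these papers leave open whether $R(t)=O(t)$.

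A linear lower bound is easy to come by. Here and below $|x|$ denotes the Hamming weight of a vector $x$.
\begin{proposition}\label{prop.linear}
We have $R(t) \geq \frac{3}{2}t$.
\end{proposition}
\begin{proof}
Suppose that $n<\frac{3}{2}t$ and put $S:=\{x \in \F_2^n: |x|>\frac{2}{3}n\}$. Three vectors summing to zero have total weight at most $2n$, so $S$ is sum-free. A $t$-dimensional subspace projects onto some $t$ of the coordinates, and hence contains a vector of weight at least $t>\frac{2}{3}n$.
\end{proof}
Our main result shows that the true growth is faster by a power of $t$.
\begin{theorem}\label{thm.main}
For $t \geq 3$ we have
\begin{equation*}
R(t) \geq t^{3/2}\exp\left(-O\left(\sqrt{\log t}\log\log t\right)\right).
\end{equation*}
\end{theorem}
To see what is involved, suppose that $S$ is sum-free and $t$-blocking. Averaging over subspaces shows that $S$ has density $\Omega(2^{-t})$. On the other hand $S+S$ is disjoint from $S$, so it contains no $t$-dimensional subspace. We therefore need a fairly dense set whose sumset contains only very small subspaces.

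How large a subspace one can guarantee in a sumset is a question of Green (see \cite{Gre,San11,HP}). The standard examples are the dyadic versions of Ruzsa's niveau sets \cite{Ruz}, but a niveau set of density $2^{-L}$ has a subspace of co-dimension $O(\sqrt{nL})$ in its sumset, and this is almost the full dimension whenever $L=o(n)$. Our method gives the following.
\begin{proposition}\label{prop.sumset}
Suppose that $n \geq 3$ and $1 \leq L \leq n$. Then there is a set $A \subset \F_2^n$ of density at least $2^{-L}$ such that every subspace contained in $A+A$ has dimension at most
\begin{equation*}
\frac{n}{L}\exp\left(O\left(\sqrt{\log n}\log\log n\right)\right).
\end{equation*}
\end{proposition}
Two comments are in order. First, the proof bears some resemblance to Sanders' work \cite{San18} on the stability of sets in dyadic groups. There one passes by a homomorphism to a small model group, and in the model one estimates the rank of a matrix $(P(s+t))_{s,t}$ in two ways. It is small because $P$ has low degree, as in the method of Croot, Lev and Pach \cite{CLP}, and it is large because the configuration under study forces a triangular pattern of zeros. In our construction a comparison of ranks keeps large subspaces out of a sumset in the model, and homomorphisms carry this back to a much larger group. The ingredients are credited where they appear.

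Secondly, while Theorem \ref{thm.main} settles the question of linearity, it does not determine the order of growth of $R(t)$, and we do not know whether $\frac{3}{2}$ is the right exponent.

For $B \subset \F_2^b$ and $\gamma \in \F_2^b$ write $\widehat{1_B}(\gamma):=\E_x{1_B(x)(-1)^{\gamma\cdot x}}$. We call $B$ a \textbf{$\Lambda$-model} if
\begin{enumerate}
\item[(i)] $B$ has density at least $4^{-\Lambda}$;
\item[(ii)] $|\widehat{1_B}(\gamma)| \leq 2^{-b/(10\Lambda)}$ for all $\gamma \neq 0$; and
\item[(iii)] every subspace contained in $B+B$ has co-dimension at least $b/(2\Lambda)$.
\end{enumerate}
The argument has two halves, of which the first turns a model into a sum-free set.
\begin{lemma}\label{lem.transfer}
Suppose that $\Lambda$ is larger than an absolute constant; $t \geq \Lambda^8$ is an integer; $\frac{1}{2}\sqrt{t} \leq b \leq \sqrt{t}$; and $\F_2^b$ contains a $\Lambda$-model. Then $R(t)>\lfloor t^{3/2}\Lambda^{-3}\rfloor$.
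\end{lemma}
We shall need the fact that random homomorphisms are very nearly surjective.\footnote{Combined with a union bound over subspaces, this is the usual probabilistic construction of the subspace designs of Guruswami and Xing \cite{GX}.} Suppose that $W \leq \F_2^n$ has dimension $w$, that $e \leq \frac{1}{2}w$, and that $T:\F_2^n \rightarrow \F_2^e$ is a uniformly random linear map. Then
\begin{equation}\label{eqn.surj}
\P(\codim T(W) \geq \kappa) \leq 2^{-\kappa w/2} \text{ for all }\kappa>0.
\end{equation}
Indeed, we may take $\kappa$ to be an integer. There are at most $2^{e\kappa}$ linearly independent $\kappa$-tuples of functionals on $\F_2^e$, and each annihilates $T(W)$ with probability $2^{-w\kappa}$. We also use repeatedly that $\F_2^n$ has at most $2^{nw}$ subspaces of dimension $w$.
\begin{proof}[Proof of Lemma \ref{lem.transfer}]
Inequalities below are asserted for $\Lambda$ sufficiently large, and $o(\cdot)$ refers to the limit $\Lambda \rightarrow \infty$, uniformly in $t$ and $b$. Let $B$ be the model and $\beta$ its density, and put
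\begin{equation*}
n:=\left\lfloor \frac{t^{3/2}}{\Lambda^3}\right\rfloor, \quad m:=\left\lfloor \frac{t}{100\Lambda}\right\rfloor, \quad h:=\left\lfloor \frac{t}{100}\right\rfloor \quad\text{and}\quad \rho:=\left\lfloor \sqrt{t}\right\rfloor.
\end{equation*}
Note that $n \geq \lfloor t^{9/8}\rfloor$. Write $G:=\F_2^n$, and for each $j \in [n]$ choose linear maps
\begin{equation*}
T_{j,1},\dots,T_{j,m}:G \rightarrow \F_2^b \quad\text{and}\quad H_j:G \rightarrow \F_2^h,
\end{equation*}
all uniformly and independently at random. Define
\begin{align*}
A_j&:=\{y \in G: |H_jy| \leq \rho \text{ and } T_{j,i}y \in B \text{ for all }i \in [m]\},\\
D_j&:=\{y \in G: |H_jy| \leq 2\rho \text{ and } T_{j,i}y \in B+B \text{ for all }i \in [m]\},
\end{align*}
so that $A_j+A_j \subset D_j$ and $0 \in D_j$. The non-zero elements of $G$ are partitioned into the \textbf{layers}
\begin{equation*}
G_j:=\{y \in G: y_1=\dots=y_{j-1}=0 \text{ and }y_j=1\},
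\end{equation*}
and our set is
\begin{equation*}
S:=\bigcup_{j=1}^n{\left((G_j \cap A_j)\setminus (D_1 \cup \dots \cup D_{j-1})\right)}.
\end{equation*}

This set is always sum-free. Suppose that three elements of $S$ sum to zero, and let $G_j$ be the first layer containing one of them. Looking at the $j$th coordinate we see that exactly two of them lie in $G_j$, and the third lies in a later layer. The first two are in $A_j$, so the third is in $D_j$, which the definition of $S$ forbids.

To show that $S$ is likely to be $t$-blocking we prove that $A_j$ is extremely unlikely to miss a given large set, and that the $D_j$s together cannot cover any large subspace.
\begin{claim}\label{clm.hit}
If $j \in [n]$ and $U \subset G$ is a fixed set with $|U| \geq 2^{t/4}$, then $\P(U \cap A_j=\emptyset) \leq 2^{-5n}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm.hit}]
Consider first a fixed $X \subset G$ with $|X| \geq 2^{t/5}$, and put $f(\eta):=\E_{y \in X}{(-1)^{\eta \cdot y}}$ for $\eta \in G$. By Parseval's identity $\E_\eta{f(\eta)^2}=|X|^{-1}$. Since the proportion of $y \in X$ with $\eta \cdot y=0$ is $\frac{1}{2}(1+f(\eta))$, a uniformly random $\eta$ satisfies
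\begin{equation}\label{eqn.bit}
\P\left(|\{y \in X: \eta \cdot y=0\}|<\tfrac{1}{4}|X|\right) \leq 4|X|^{-1} \leq 2^{2-t/5}.
\end{equation}

Next let $T:G \rightarrow \F_2^b$ be a uniformly random linear map, with transpose $T^*$. Fourier inversion gives
\begin{equation*}
\Delta:=\frac{|X \cap T^{-1}(B)|}{|X|}-\beta=\sum_{\gamma \neq 0}{\widehat{1_B}(\gamma)f(T^*\gamma)}.
\end{equation*}
Put $k:=\lfloor t/20\rfloor$. If $\gamma_1,\dots,\gamma_k \in \F_2^b$ span a space of dimension $s$, then some $s$ of the vectors $T^*\gamma_i$ are independent and uniformly distributed in $G$. As $|f| \leq 1$ and $\E_\eta{|f(\eta)|} \leq 2^{-t/10}$, it follows that
\begin{equation*}
\E{\prod_{i=1}^k{|f(T^*\gamma_i)|}} \leq 2^{-st/10}.
\end{equation*}
There are at most $2^{bs}2^{sk}$ such $k$-tuples, and $b+k+1 \leq t/10$. Hence (ii) gives
\begin{equation*}
\E{|\Delta|^k} \leq 2^{-bk/(10\Lambda)}\sum_{s \geq 1}{2^{(b+k-t/10)s}} \leq 2^{-bk/(10\Lambda)}.
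\end{equation*}
By (i) and $t \geq \Lambda^8$ we have $2/\beta \leq 2^{2\Lambda+1} \leq 2^{b/(20\Lambda)}$, so by Markov's inequality
\begin{equation}\label{eqn.block}
\P\left(|X \cap T^{-1}(B)|<\tfrac{1}{2}\beta|X|\right) \leq 2^{-bk/(20\Lambda)} \leq 2^{-10n},
\end{equation}
the last step holding because $bk/(20\Lambda) \geq t^{3/2}/(1600\Lambda)$.

We now start with the set $U$ and shrink it as the maps are revealed. For $i=1,\dots,m$ in turn, intersect the current set with $T_{j,i}^{-1}(B)$, and abort if less than a proportion $\frac{1}{2}\beta$ of it survives. Then reveal the $h$ coordinate functionals of $H_j$ one at a time. If the kernel of a functional contains at least a quarter of the current set then intersect with that kernel; otherwise leave the set alone and call the step \emph{exceptional}.

Unless we have aborted, the current set always has size at least
\begin{equation*}
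2^{t/4}(\beta/2)^m4^{-h} \geq 2^{t/4-3\Lambda m-2h} \geq 2^{t/5},
\end{equation*}
so (\ref{eqn.bit}) and (\ref{eqn.block}) apply at each step, conditionally on the previous ones. We abort with probability at most $m2^{-10n}$, and the probability of having at least $\rho$ exceptional steps is at most
\begin{equation*}
\left(h2^{2-t/5}\right)^\rho \leq 2^{-\rho t/6} \leq 2^{-10n}.
\end{equation*}
If neither happens then the final set is a non-empty subset of $U \cap A_j$. The claim follows since $(m+1)2^{-10n} \leq 2^{-5n}$.
\end{proof}
In the second claim the maps $H_j$ deal with all but a few values of $j$, and property (iii) deals with the rest. Write $w:=\lceil t/2\rceil$.
\begin{claim}\label{clm.cover}
With probability $1-o(1)$, every $w$-dimensional subspace $W \leq G$ has $|W \setminus (D_1 \cup \dots \cup D_n)| \geq 2^{t/3}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm.cover}]
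Put $K:=\lceil 8n/h\rceil$, so that
\begin{equation*}
Kb=O(t\Lambda^{-3})=o(t) \quad\text{and}\quad (n+1)^K=2^{o(nw)}.
\end{equation*}
Say that $j$ is \emph{degenerate} for $W$ if $\codim H_j(W) \geq \frac{1}{2}h$. By (\ref{eqn.surj}), the probability that some $w$-dimensional $W$ has $K$ degenerate indices is at most
\begin{equation*}
2^{nw}n^K2^{-Khw/4} \leq 2^{-nw}n^K=o(1).
\end{equation*}

For $J \subset [n]$ with $|J| \leq K$ and $i \in [m]$, consider the uniformly random linear map
\begin{equation*}
T_{J,i}:G \rightarrow (\F_2^b)^J;\ y \mapsto (T_{j,i}y)_{j \in J}.
\end{equation*}
Its target has dimension at most $Kb \leq \frac{1}{2}w$, and for fixed $J$ these $m$ maps are independent. By (\ref{eqn.surj}), the probability that there are $W$ and $J$ with $\codim T_{J,i}(W) \geq b/(2\Lambda)$ for every $i \in [m]$ is at most
\begin{equation*}
2^{nw}(n+1)^K2^{-mbw/(4\Lambda)}=o(1),
\end{equation*}
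since $mb/(4\Lambda) \geq t^{3/2}/(1600\Lambda^2) \geq 2n$.

Suppose that neither of these two events occurs. Given $W$, let $J$ be its set of degenerate indices, so $|J|<K$, and choose $i$ such that $E:=T_{J,i}(W)$ has co-dimension less than $b/(2\Lambda)$. For each $j \in J$ the intersection of $E$ with the $j$th summand of $(\F_2^b)^J$ has co-dimension less than $b/(2\Lambda)$ in that summand. By (iii) it contains a vector $x_j \not\in B+B$. Adding these vectors shows that $(x_j)_{j \in J} \in E$, and so
\begin{equation*}
Y:=\{y \in W: T_{j,i}y=x_j \text{ for all }j \in J\}
\end{equation*}
has at least $2^{w-Kb}$ elements. By construction $Y$ is disjoint from $D_j$ for all $j \in J$. (If $J$ is empty then $Y=W$.)

If $j \not\in J$ then the fibres of $H_j$ in $W$ have size at most $2^{w-h/2}$, and at most $(h+1)^{2\rho}$ vectors in $\F_2^h$ have weight at most $2\rho$. Hence
\begin{equation*}
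\sum_{j \not\in J}{|W \cap D_j|} \leq n(h+1)^{2\rho}2^{w-h/2}=2^{w-h/2+o(t)} \leq 2^{w-Kb-1}.
\end{equation*}
At least $2^{w-Kb-1} \geq 2^{t/3}$ elements of $Y$ therefore lie in none of the $D_j$s.
\end{proof}
It remains to combine the claims, and here we use that each layer of $S$ is constrained only by its predecessors. For a $t$-dimensional subspace $V \leq G$ put
\begin{equation*}
U_j(V):=(V \cap G_j)\setminus (D_1 \cup \dots \cup D_{j-1}),
\end{equation*}
so that $U_j(V) \cap A_j \subset V \cap S$. Say that $j$ is \emph{wasted} for $V$ if $|U_j(V)| \geq 2^{t/4}$ and yet $U_j(V) \cap A_j=\emptyset$.

The set $U_j(V)$ is determined by the maps with first index less than $j$. Conditionally on those maps, Claim \ref{clm.hit} shows that $j$ is wasted with probability at most $2^{-5n}$, and whether it is wasted is determined by the maps with first index at most $j$. Any given $\lfloor t/2\rfloor$ indices are therefore all wasted for $V$ with probability at most $2^{-5n\lfloor t/2\rfloor}$. Since
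\begin{equation*}
2^{nt}\cdot 2^n\cdot 2^{-5n\lfloor t/2\rfloor}=o(1),
\end{equation*}
we may fix the maps so that every $V$ has fewer than $\lfloor t/2\rfloor$ wasted indices and the conclusion of Claim \ref{clm.cover} holds.

Now let $V$ be any $t$-dimensional subspace. Those $y \in V$ having $y_j=0$ for every wasted $j$ form a space of dimension at least $w$. This space has at least $2^{t/3}$ elements outside $D_1 \cup \dots \cup D_n$, all of them non-zero, and so some layer $G_j$ contains at least $2^{t/3}/n \geq 2^{t/4}$ of them. These elements lie in $U_j(V)$. They also have $y_j=1$, so $j$ is not wasted. Hence $U_j(V)$ meets $A_j$, and $V$ meets $S$ as required.
\end{proof}
The other half of the argument supplies the models.
\begin{lemma}\label{lem.model}
Suppose that $\ell$ is a sufficiently large integer and $b=2^\ell$. Then $\F_2^b$ contains a $\Lambda$-model with $\Lambda=(\ell+1)^{3\sqrt{\ell}}$.
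\end{lemma}
We use two polynomials of low degree, one in characteristic $2$ and one in characteristic $3$. They descend from the work of Frankl and Wilson \cite{FW}, and in this form are due to Barrington, Beigel and Rudich \cite{BBR}; Grolmusz \cite{Gro} used them to build matrices of low rank. Our proof of (iii) is in substance the argument by which Lubetzky and Stav \cite{LS} separated linear from non-linear index coding (see also \cite{Lov}).
\begin{proof}
For $x \in \F_2$ write $\widetilde{x} \in \{0,1\}$ for the corresponding integer. Put $\Omega:=\F_2^\ell$ and identify $\F_2^b$ with $\F_2^\Omega$.

For $p \in \{2,3\}$ let $q_p$ be the least power of $p$ exceeding $\sqrt{\ell}$, so that $q_p \leq 3\sqrt{\ell}$ and $q_2q_3>\ell$. Define $P_p:\Omega \rightarrow \F_p$ by
\begin{equation*}
P_p(z):=\sum_{r<q_p}{(-1)^r\binom{|z|}{r}}=\sum_{J \subset [\ell],\, |J|<q_p}{(-1)^{|J|}\prod_{i \in J}{\widetilde{z_i}}}.
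\end{equation*}
By Lucas' theorem we may replace $|z|$ in the first sum by its least non-negative residue modulo $q_p$. The binomial theorem then shows that $P_p(z)$ is $1$ if $q_p$ divides $|z|$ and is $0$ otherwise. As $|z|<q_2q_3$ for all $z \in \Omega$, we conclude that
\begin{equation}\label{eqn.disjoint}
P_2(0)=1,\quad P_3(0)=1,\quad\text{and for }z \neq 0\text{ either }P_2(z)=0\text{ or }P_3(z)=0.
\end{equation}
For fixed $u \in \Omega$ the integer $\widetilde{u_i+v_i}$ is either $\widetilde{v_i}$ or $1-\widetilde{v_i}$. The function $v \mapsto P_p(u+v)$ is therefore a linear combination of the monomials $\prod_{i \in J}{\widetilde{v_i}}$ with $|J|<q_p$, and so\footnote{For $p=2$ the splitting argument of \cite{CLP} would halve the degree here, but this only affects constants.}
\begin{equation}\label{eqn.rank}
\rk_{\F_p}(P_p(u+v))_{u,v \in \Omega} \leq \sum_{r<q_p}{\binom{\ell}{r}} \leq \Lambda.
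\end{equation}

Let $M \leq \F_3^\Omega$ be the row space of $(P_3(u+v))_{u,v}$, and for $I \subset \Omega$ write $M_I \leq \F_3^I$ for its projection to the coordinates in $I$. Start with $I=\Omega$ and, for as long as $M_I$ has a non-zero vector with support of size less than $b/(2\Lambda)$, delete that support from $I$. Each deletion lowers $\dim M_I$, so there are at most $\Lambda$ of them. We end with a set $I$ of size at least $\frac{1}{2}b$ such that every non-zero vector of $M_I$ has at least $b/(2\Lambda)$ non-zero entries. Put
\begin{equation*}
B:=\left\{x \in \F_2^\Omega: \sum_{v \in I}{a_v\widetilde{x_v}}=0 \text{ in }\F_3\text{ for all }a \in M_I\right\}.
\end{equation*}

Writing $\omega:=\exp(2\pi i/3)$, and extending each $a \in M_I$ by zero to $\Omega$, we have
\begin{equation*}
\widehat{1_B}(\gamma)=\frac{1}{|M_I|}\sum_{a \in M_I}{\prod_{v \in \Omega}{\frac{1+(-1)^{\gamma_v}\omega^{a_v}}{2}}}.
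\end{equation*}
The product for $a=0$ is $1$ if $\gamma=0$ and is $0$ otherwise. Every factor has modulus at most $1$, and those with $a_v \neq 0$ have modulus at most $\sqrt{3}/2<2^{-1/5}$. The products for $a \neq 0$ thus have modulus at most $2^{-b/(10\Lambda)}$, which gives (ii). Taking $\gamma=0$ shows that $B$ has density at least $3^{-\Lambda}-2^{-b/(10\Lambda)}$, and since $\Lambda=b^{o(1)}$ this gives (i) for large $\ell$.

Finally, suppose that $V \subset B+B$ is a subspace. For $u \in I$ put
\begin{equation*}
N(u):=\{v \in I\setminus \{u\}: P_3(u+v) \neq 0\}.
\end{equation*}
If $y \in V$ then $y=x+x'$ for some $x,x' \in B$, and so
\begin{equation*}
\sum_{v \in I}{P_3(u+v)\left(\widetilde{x_v}-\widetilde{x'_v}\right)}=0 \text{ in }\F_3.
\end{equation*}
The bracket vanishes exactly when $y_v=0$, and $P_3(0)=1$. It follows that if $y \in V$ vanishes on $N(u)$ then $y_u=0$. As $V$ is a subspace, the functional $y \mapsto y_u$ on $V$ is then an $\F_2$-linear combination of the functionals $y \mapsto y_v$ with $v \in N(u)$. In other words there is a vector $(C_{uv})_v \in V^\perp$ which has $C_{uu}=1$ and is supported on $N(u)\cup\{u\}$.

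The matrix $C=(C_{uv})_{u,v \in I}$ has rank at most $\dim V^\perp=\codim V$. Moreover, by (\ref{eqn.disjoint}) the matrix
\begin{equation*}
(C_{uv}P_2(u+v))_{u,v \in I}
\end{equation*}
is the identity. The rank of an entrywise product is at most the product of the ranks, so (\ref{eqn.rank}) gives $\frac{1}{2}b \leq |I| \leq \Lambda\codim V$. This is (iii).
\end{proof}
The theorem is now a matter of choosing parameters.
\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $t$ is large. Put $\ell:=\lfloor \frac{1}{2}\log_2 t\rfloor$ and $b:=2^\ell$, so that $\frac{1}{2}\sqrt{t} \leq b \leq \sqrt{t}$. By Lemma \ref{lem.model} there is a $\Lambda$-model in $\F_2^b$ with
\begin{equation*}
\Lambda=(\ell+1)^{3\sqrt{\ell}}=\exp\left(O\left(\sqrt{\log t}\log\log t\right)\right).
\end{equation*}
This tends to infinity with $t$ and is eventually less than $t^{1/8}$, so Lemma \ref{lem.transfer} applies and gives the result.
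\end{proof}
The exponent $\frac{3}{2}$ comes from balancing two demands in Claim \ref{clm.cover}. Ignoring powers of $\Lambda$, we can afford about $t$ copies of the model in each layer, and for one of them to see a given subspace almost surjectively we need $n$ to be at most about $tb$. On the other hand a subspace may have about $n/t$ degenerate indices, each of which costs $b$ dimensions, so $nb$ must be at most about $t^2$. Better models would improve only the $o(1)$ in the exponent.

Proposition \ref{prop.sumset} involves only the first of these demands. Its proof is specific to two summands, and it has no bearing on the polynomial Bogolyubov conjecture for $A+A+A+A$, for which see the recent work of Hosseini, Kelley and Lovett \cite{HKL}.
\begin{proof}[Proof of Proposition \ref{prop.sumset}]
We may assume that $n$ is large. Put $\Lambda:=(\log_2 n+1)^{3\sqrt{\log_2 n}}$ and let $b$ be the least power of $2$ with $b \geq 100\Lambda^2n/L$. It is enough to find a set $A$ of density at least $2^{-L}$ such that $A+A$ contains no subspace of dimension $2b$.

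If $2b>n$ then $A=\F_2^n$ will do. Otherwise $L \geq 200\Lambda^2$, and so $m:=\lfloor L/(2\Lambda)\rfloor$ is at least $L/(4\Lambda)$. Since $b$ is large and at most $n$, Lemma \ref{lem.model} gives a set $B \subset \F_2^b$ satisfying (i) and (iii) with this value of $\Lambda$.

Choose $T_1,\dots,T_m:\F_2^n \rightarrow \F_2^b$ to be independent uniformly random linear maps. By (\ref{eqn.surj}), the probability that some $2b$-dimensional subspace $W$ has $\codim T_i(W) \geq b/(2\Lambda)$ for every $i$ is at most
\begin{equation*}
2^{2bn}2^{-mb^2/(2\Lambda)}<1,
\end{equation*}
because $mb/(2\Lambda) \geq 12n$. Fix maps for which there is no such $W$. By averaging there are $z_1,\dots,z_m \in \F_2^b$ such that
\begin{equation*}
A:=\{y \in \F_2^n: T_iy \in z_i+B \text{ for all }i \in [m]\}
\end{equation*}
has density at least $4^{-\Lambda m} \geq 2^{-L}$. If $W \subset A+A$ is a subspace then $T_i(W) \subset B+B$, and hence $\codim T_i(W) \geq b/(2\Lambda)$ for every $i$ by (iii). It follows that $\dim W<2b$.
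\end{proof}

\end{document}
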